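# Degrees and diameters of networks grown by meeting friends of friends

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the model of Jackson and Rogers, each new vertex meets a few uniformly chosen vertices and then a few of their out-neighbours, and links to each vertex it meets with a fixed probability. Jackson and Rogers obtained a degree exponent from a mean-field approximation. They also conjectured that the diameter has order $\log n/\log\log n$ when there are at least two uniform meetings. We prove that the in-degrees follow a power law for all parameters with positive linking probabilities. The exponent is the reciprocal of the Perron root $\lambda$ of a finite matrix, and it can lie on either side of the mean-field value. We then find the order of the diameter in every case in which the network is connected. The orders $\log n$, $\log n/\log\log n$ and $\log\log n$ all occur, so the conjecture fails in general, and we identify when it holds. The same arguments give the order of the diameter of the copying model of Kumar et al.

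## 1. Introduction

### 1.1. Motivation

People find new contacts through existing ones, and authors of web pages copy links from other pages. Two standard models turn these observations into growth rules that use only local information.

(a) **Meeting friends of friends.** Jackson and Rogers [9] proposed a mixture of uniform meetings and neighbourhood search, which has become a basic model of social networks in economics. Their degree formula rests on a mean-field approximation. For the diameter, they treated a special case that reduces to preferential attachment, where Bollobás and Riordan [4] give the order $\log n/\log\log n$. They conjectured that this order persists for other parameter values, provided each vertex has at least two uniform meetings.

(b) **Copying.** Kumar et al. [10] introduced the copying model of the web and established its power law. Mehrabian [12] proved that its diameter is $O(\log n)$ and left lower bounds open.

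Distances in preferential attachment graphs are well understood [4, 5, 7, 8]. The lower bounds there compare the probability of a path with the product of its edge probabilities. Under local search, edges are copied together, so they are positively correlated and that comparison is not available. The Jackson–Rogers model has a second difficulty. The chance that an edge is copied depends on the random sizes and overlaps of the neighbourhoods being searched. This paper overcomes both difficulties.

**Organization of the paper.** Section 1.2 defines the models and Section 2 constructs the limit objects. Section 3 states the results and compares them with earlier work. Section 4 develops the main estimates. Sections 5, 6 and 7 treat degrees, lower bounds on distances and upper bounds on distances, respectively.

### 1.2. Model definition

The directed graph $G_t$ has vertex set $[t]=\{1,\dots,t\}$. Let $N(v)$ be the set of out-neighbours of $v$, and put $N[v]=N(v)\cup\{v\}$ and $d_v=|N(v)|$. Distances and connectivity ignore directions.

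**Definition 1.1 (Jackson–Rogers model).** Fix integers $a,b\ge1$ and $p,q\in(0,1]$. These are $m_r,m_n,p_r,p_n$ in [9]. The *seed* $G_{n_0}$ is a connected simple directed graph whose out-degrees are all at least $a+b$. Let $M$ be its largest out-degree. Vertex $t+1$ proceeds as follows.

1. It chooses distinct *parents* $u_1,\dots,u_a$ uniformly from $[t]$, and links to each with probability $p$.
2. It forms the *pool* $P=\bigcup_iN(u_i)$, meets a uniform subset of $P$ of size $\min(b,|P|)$, and links to each vertex met with probability $q$.

All coins are independent, and repeated links are merged. We call this *pooled search*.

We also treat *separate search*, defined when $a$ divides $b$. Here step 2 is carried out independently in each $N(u_i)$, with $b/a$ in place of $b$. To cover both rules, split the parents into $g$ groups, where $g=1$ (pooled) or $g=a$ (separate). Each group has $a_0=a/g$ parents, its own pool, and up to $b_0=b/g$ meetings.

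The treatment of small pools and repeated links is our convention. We exclude $p=0$, since then no new vertex ever receives a link.

**Definition 1.2 (Copying model).** Fix $M\ge2$ and $\alpha\in(0,1)$. Every vertex has $M$ ordered out-edges, parallel edges are allowed, and the seed $G_{n_0}$ is connected and loopless. Vertex $t+1$ chooses $a=M+1$ independent uniform parents $u_1,\dots,u_a\in[t]$. Independently for $i\le M$, its $i$th edge goes to $u_i$ with probability $\alpha$. Otherwise it goes to the head of the $i$th edge of $u_a$.

## 2. Notation and initial constructions

### 2.1. Mathematical notation

Positive constants $c,C$ depend only on the model and may change between occurrences. "With high probability" (whp) means with probability tending to one. We write $\xi_n\asymp f(n)$ whp if $cf(n)\le \xi_n\le Cf(n)$ whp.

Each vertex makes its choices using its own independent randomness. The choices of the vertices in $[t]$ generate $\mathcal F_t$. Put
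$$I_t(V)=\{u\le t:N[u]\cap V\neq\emptyset\},\qquad X_v(t)=|I_t(\{v\})|.$$
Thus $X_v(t)-1$ is the number of in-neighbours of $v$.

Vertices $v,v'$ are *separated* at time $t$ if no $N[u]$ with $u\le t$ contains both. A vertex is not separated from itself.

A *line* of length $k$ is a sequence $x_0,\dots,x_k$ in which each term after the first is a parent of the previous one. By induction, every out-neighbour of a non-seed vertex $w$ is a seed vertex or the end of a line of positive length from $w$.

### 2.2. The ideal step and the mean matrix

The *ideal step* is a step of Definition 1.1 in which the sets $N[u_i]$ are disjoint. Given the parents' out-degrees $D_1,\dots,D_a$, let $S_\ell$ be their sum over group $\ell$, with parent 1 in group 1. Take conditionally independent variables
$$A\sim\mathrm{Bin}(a,p),\qquad K_\ell\sim\mathrm{Bin}(b_0\wedge S_\ell,q)\quad(\ell\le g).$$
Set $K=\sum_\ell K_\ell$ and $D=A+K$.

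Let $\Phi(\nu)$ be the law of $D$ when the $D_i$ are i.i.d. with law $\nu$. We shall see that $\Phi$ has a unique fixed point $\mu$. Write $\mathbb E_d$ for expectation when $D_1=d$ and the other $D_i$ are i.i.d. with law $\mu$.

Let $\mathcal J=\{1,\dots,M\}$ if $q<1$, and $\mathcal J=\{b_0,\dots,M\}$ if $q=1$. Every nonzero out-degree in the network lies in $\mathcal J$. Define
$$\iota(d,j)=\mathbb E_d[A\mathbf 1\{D=j\}],\qquad Q(d,j)=a\,\mathbb E_d\Big[\frac{K_1}{S_1}\mathbf 1\{D=j\}\Big],$$
where $Q$ is indexed by $\mathcal J\times\mathcal J$. In logarithmic time, $Q(d,j)$ is the rate at which a given edge out of a vertex of out-degree $d$ is copied by vertices of out-degree $j$.

**Lemma 2.1.**

(a) *The map $\Phi$ has a unique fixed point $\mu$ among laws on $\{0,\dots,M\}$.*

(b) *The spectral radius $\lambda$ of $Q$ lies in $(0,1)$. It is a simple eigenvalue, it exceeds the real part of every other eigenvalue, and it has a strictly positive right eigenvector $h$.*

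The proof is in Section 4.2.

**Definition 2.2 (Limiting degrees).** Let $D_0\sim\mu$. Given $D_0$, let $Z(t)\in\mathbb Z_+^{\mathcal J}$ be the Markov process started from $0$ whose $j$th coordinate increases by one at rate
$$r_j(D_0,Z)=\iota(D_0,j)+(ZQ)_j.$$
Let $\tau\sim\mathrm{Exp}(1)$ be independent, and put $D^-=|Z(\tau)|$, the sum of the coordinates.

## 3. Results

### 3.1. Degree distribution

**Theorem 3.1 (Power law).** *Consider the Jackson–Rogers model with either search rule. Almost surely, for all $d$ and $k$, the proportion of vertices of $G_n$ with out-degree $d$ and in-degree $k$ converges to $\mathbb P(D_0=d,D^-=k)$. Moreover,*
$$\lim_{k\to\infty}k^{1/\lambda}\,\mathbb P(D^-\ge k)\in(0,\infty).$$

The mean-field calculation of [9] gives the tail exponent $1/\lambda_{\rm mf}$, where $\lambda_{\rm mf}=bq/(ap+bq)$.

**Proposition 3.2 (Explicit exponent).** *Suppose that $q=1$, or that $p=1$ and $b\le a^2$. Then*
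$$\lambda=\mathbb E\Big[\frac{K^*}{A^*+K^*}\Big],$$
*where $A^*\sim\mathrm{Bin}(a_0a,p)$ and $K^*\sim\mathrm{Bin}(a_0b,q)$ are independent. In this range, $\lambda=\lambda_{\rm mf}$ if $p=q=1$, $\lambda>\lambda_{\rm mf}$ if $p<1$, and $\lambda<\lambda_{\rm mf}$ if $q<1$.*

**Remark 1.** For $a=b=p=1$ the tail exponent is $2/q$, while the mean-field value is $1+1/q$. A vertex known to have copied an edge has a biased out-degree, and that out-degree governs how often the edge is copied again. Rate-equation treatments of related models appear in [6] and, for undirected search, in [11].

### 3.2. Diameter

If $p,q<1$, then $\mu(0)>0$, and Theorem 3.1 shows that a positive fraction of the vertices is isolated. In all other cases every vertex has an out-neighbour, so $G_n$ is connected.

**Theorem 3.3 (Diameter of the Jackson–Rogers model).** *Suppose that $\max(p,q)=1$. The following hold whp.*

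(a) *If $a=1$ or $\lambda<1/2$, then $\operatorname{diam}G_n\asymp\log n$.*

(b) *If $a\ge2$ and $\lambda=1/2$, then $\operatorname{diam}G_n\asymp\log n/\log\log n$.*

(c) *If $a\ge2$ and $\lambda>1/2$, then*
$$\operatorname{diam}G_n\asymp\begin{cases}\log\log n&\text{if $p=1$ or the search is separate,}\\ \log n/\log\log n&\text{if $p<1$ and the search is pooled.}\end{cases}$$

**Remark 2 (The conjecture).** The conjectured order holds exactly in case (b) and in the second line of (c). Under either search rule it holds for $a=b=2$, $p=q=1$. Raising $b$ to $4$ changes the order to $\log\log n$. Lowering $q$ instead changes it to $\log n$. In the second line of (c), the diameter is carried by rare thin appendages, while the hubs lie within $O(\log\log n)$ of each other.

**Theorem 3.4 (Diameter of the copying model).** *In the copying model, whp,*
$$\operatorname{diam}G_n\asymp\begin{cases}\log n&\text{if }\alpha>1/2,\\ \log n/\log\log n&\text{if }\alpha=1/2,\\ \log\log n&\text{if }\alpha<1/2.\end{cases}$$

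**Remark 3.** The bound in [12] therefore has the right order exactly when $\alpha>1/2$. The same three orders occur for affine preferential attachment [4, 8]. We do not identify the leading constants, which [4, 5] obtain for preferential attachment with degree exponent at most three. For $p,q<1$, our only distance result is the lower bound in Proposition 6.2.

## 4. Proofs: Technical foundations

### 4.1. Roadmap of the proofs

Sections 4.2 and 4.3 show that the Jackson–Rogers model makes ideal steps up to a polynomially small error. Section 4.4 extracts four properties shared by the two models. Section 4.5 proves the main estimate: adding a large constant to each weighted in-degree compensates for the correlations caused by copying. Section 4.6 supplies vertices of large degree.

### 4.2. Forgetting distant ancestors

Take the complete $a$-ary tree of depth $k$. Call the $a$ nodes directly below a node its parents. Each leaf holds at most $M$ *red* tokens. An internal node acts as in Definition 1.1, with tokens in place of out-neighbours:

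- For each parent, it creates a *blue* token with probability $p$.
- In each group, it pools the parents' tokens and selects $b_0$ of them uniformly, or all if there are fewer. It retains each selected token with probability $q$.

Red tokens may also be deleted from a pool or from a node's final holding, by any rule that does not anticipate later choices.

In the *empty* system the leaves hold nothing. In the *full* system each leaf holds $M$ tokens and there are no deletions.

**Lemma 4.1.** *There is $\theta<1$ with the following property. Any such system can be coupled with the empty system so that, with probability at least $1-2b\theta^{k-1}$, its root holds no red token and as many blue tokens as the root of the empty system.*

*Proof.* At each node, use the same $p$-coins in all systems. In each pool, give independent uniform priorities to "the $i$th red token" and "the $i$th blue token", for $i\ge1$, and select by priority. Attach the $q$-coins to "the $i$th selected token" of each colour.

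The number of retained tokens of either colour is then nondecreasing in the supply of that colour and nonincreasing in the supply of the other. Write the red and blue counts at a node as $(r,s)$ in the given system, $(r^+,s^+)$ in the full system and $(0,s^0)$ in the empty system. Induction from the leaves gives
$$r\le r^+,\qquad s^+\le s\le s^0.$$
The map $\Phi$ is stochastically monotone, so $\mathbb Es^0\le\mathbb E(r^++s^+)$. Hence the failure probability is at most
$$\mathbb Er^++\mathbb E(s^0-s^+)\le2\mathbb Er^+.$$

Now work in the full system. Let $y_i$ be the least number such that $\mathbb E[r^+\mid K]\le y_iK$ at height $i$. Clearly $y_1\le1$.

At height $i\ge2$, write a pool size as $S_\ell=A'+K'$, where $A'$ and $K'$ count the tokens created and retained by the parents in the group. The variable $A'$ is independent of the parents' retained tokens and their colours. The variable $K_\ell$ depends on the parents only through $S_\ell$. Given $K_\ell$, the retained tokens form a uniform subset of the pool. So, given $K_\ell=j\ge1$, their expected number of red tokens is at most
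$$jy_{i-1}\,\mathbb E\Big[\frac{K'}{A'+K'}\,\Big|\,K_\ell=j\Big]\le jy_{i-1}\Big(1-\frac{\mathbb P(A'\ge1\mid K_\ell=j)}{aM}\Big).$$

If $q=1$, then $K_\ell=b_0$ always, and the last probability is at least $p$. If $q<1$, increasing the pool size multiplies the probability of $K_\ell=j$ by at least $(1-q)^b$. The last probability is then at least $p(1-q)^b/2$.

Different groups are independent. Thus $y_i\le\theta y_{i-1}$ for a constant $\theta<1$, and $\mathbb Er^+\le b\theta^{k-1}$ at the root. ∎

*Proof of Lemma 2.1.* (a) A fixed point exists by Brouwer's theorem. Apply Lemma 4.1 with i.i.d. leaf counts of law $\nu$ and no deletions. This gives
$$d_{\rm TV}(\Phi^k\nu,\Phi^k\delta_0)\le2b\theta^{k-1},\tag{4.1}$$
which implies uniqueness.

(b) If $d$ is the largest point in the support of $\mu$, then $\min(a+b,a+ad)$ is also in the support. Hence $d=a+b$.

Give the other parents out-degree $a+b$ and let every coin succeed. This shows that for each $d\in\mathcal J$ there is $j$ with $Q(d,j)>0$ and $\min(a+b,d+1)\le j\le a+b$. So every type leads to $a+b$.

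Let $\mathcal J'$ index the nonzero columns of $Q$. Every value of $(A,K_1,\dots,K_g)$ that is possible for some $D_1\in\mathcal J$ is possible for $D_1=a+b$. Thus $Q(a+b,j)>0$ for all $j\in\mathcal J'$, and $Q$ is irreducible on $\mathcal J'$.

Apply the Perron–Frobenius theorem on $\mathcal J'$, and extend the eigenvector to $\mathcal J$ by $h=\lambda^{-1}Qh$. The extension is positive because no row vanishes. The eigenvalues of $Q$ not coming from this block are zero.

Finally, symmetry gives $\sum_d d\mu(d)Q(d,j)=\mathbb E[K\mathbf 1\{D=j\}]$ when all the $D_i$ have law $\mu$. With $h(0)=0$, we obtain
$$\lambda\,\mathbb E[Dh(D)]=\mathbb E[Kh(D)]<\mathbb E[Dh(D)].$$
Hence $\lambda<1$. ∎

### 4.3. Most steps are ideal

In the Jackson–Rogers model, let $\mu_t$ be the empirical out-degree distribution of $G_t$, and set
$$\varepsilon_t=t^{-1}\max_vX_v(t)+\|\mu_t-\mu\|_1.$$

**Proposition 4.2.** *There is $c>0$ such that $\varepsilon_t=O(t^{-c})$ almost surely.*

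*Proof.* Let $w,w'$ be independent and uniform in $[t]$, with $t$ large. Put $s=t^{1-1/(32a)}$, and let $k$ be the largest integer with $(3a)^k\le t^{1/(128a)}$. Let $E$ be the event that

1. every line of length at most $k$ from $w$ or $w'$ ends above $s$;
2. $w\neq w'$, and no vertex above $s$ ends two different lines starting in $\{w,w'\}$.

For $u$ uniform in $[x-1]$,
$$\mathbb Eu^{-1/2}\le3x^{-1/2},\qquad a\,\mathbb Eu^{4a}\le\tfrac12x^{4a}.$$
The first bound shows that condition 1 fails with probability at most $C(3a)^k(s/t)^{1/2}\le Ct^{-c}$.

By the second bound, the expected number of lines from $\{w,w'\}$ ending above $s$ is at most $4(t/s)^{4a}=4t^{1/8}$. So there are at most $t^{1/4}$ such lines, except with probability $4t^{-1/8}$. Reveal the parents of the discovered vertices above $s$ one at a time. The chance of a repetition while the first $t^{1/4}$ vertices are processed is at most $Ct^{1/2}/s$. Therefore $\mathbb P(E^c)\le Ct^{-c}$.

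Condition on all parent choices, and suppose that $E$ holds. The lines of length at most $k$ form two disjoint complete $a$-ary trees. By condition 2, no tree vertex ends a line of positive length from a leaf. Hence the leaves' out-neighbourhoods avoid both trees, and they are independent of the remaining choices at internal nodes.

Condition on these out-neighbourhoods too. Colour their elements red and the tree vertices blue. Blue vertices cannot be duplicated, and merging duplicates deletes red tokens. So Lemma 4.1 applies to both trees, with independent empty systems. Together with (4.1), it yields
$$\mathbb P(N[w]\cap N[w']\ne\emptyset)+d_{\rm TV}\big(\mathrm{Law}(d_w,d_{w'}),\mu\otimes\mu\big)\le Ct^{-c}.$$

The first term is at least $\mathbb E(\max_vX_v(t)/t)^2$. Expanding the square shows that $\mathbb E(\mu_t(j)-\mu(j))^2$ is at most three times the second term. Thus $\mathbb E\varepsilon_t^2\le Ct^{-c}$.

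For a large integer $R$, the Borel–Cantelli lemma gives $\varepsilon_{i^R}\le1/i$ for all large $i$. Since $|\varepsilon_{t+1}-\varepsilon_t|\le C/t$, the result follows. ∎

Let $Z_v(t)$ be the vector that counts the in-neighbours of $v$ by their out-degree.

**Lemma 4.3.** *Uniformly in $v\le t$,*
$$\mathbb P(v\in N(t+1),\,d_{t+1}=j\mid\mathcal F_t)=\frac{r_j(d_v,Z_v(t))}{t}+O\Big(\frac{\varepsilon_tX_v(t)}t\Big).$$
*Also, $\mathbb P(d_{t+1}=j\mid\mathcal F_t)=\mu(j)+O(\varepsilon_t)$.*

*Proof.* A link to $v$ requires $u_i=u$ for some $i\le a$ and some $u\in I_t(\{v\})$. Each such event has probability $1/t$.

Condition on one of them. We have $|I_t(N[x])|\le(M+1)t\varepsilon_t$ for every $x$. So the sets $N[u_1],\dots,N[u_a]$ are disjoint with probability $1-O(\varepsilon_t)$. The other parents' out-degrees are within total variation distance $O(\varepsilon_t)$ of an i.i.d. sample from $\mu$.

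When the sets are disjoint, the step is ideal and at most one pair $(i,u)$ occurs. After summing over $i$, the choice $u=v$ contributes $\iota(d_v,j)/t$, and each in-neighbour $u$ contributes $Q(d_u,j)/t$. Each contribution has error $O(\varepsilon_t/t)$.

The second assertion follows from the same comparison, without conditioning on a parent. ∎

### 4.4. Properties shared by the two models

For the copying model, put $\lambda=1-\alpha$.

**Proposition 4.4.** *Both models have the following properties.*

**(H1)** *$N(t+1)\subseteq\bigcup_iN[u_i]$ and $|N(t+1)|\le M$.*

**(H2)** *$\mathbb P(N(t+1)\cap V\ne\emptyset\mid\mathcal F_t)\ge c|I_t(V)|/t$ for all $V\subseteq[t]$.*

**(H3)** *There are adapted weights $Y_v(t)$ such that $cX_v\le Y_v\le CX_v$ and*
$$0\le Y_v(t+1)-Y_v(t)\le C\,\mathbf 1\{v\in N(t+1)\}.$$
*For some $\eta\in(0,1)$, almost surely, all large $t$ satisfy*
$$\Big|\mathbb E[Y_v(t+1)-Y_v(t)\mid\mathcal F_t]-\frac\lambda tY_v(t)\Big|\le t^{-1-\eta}Y_v(t)\quad\text{for all }v\le t.\tag{4.2}$$

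**(H4)** *If $a\ge2$, there is an event of fixed positive probability, independent of $\mathcal F_t$ and of the parents, on which $u_1,u_2\in N(t+1)$.*

*Proof.* Properties (H1) and (H4) follow from the definitions.

In the Jackson–Rogers model, a given element of $N[u_1]$ receives a link with probability at least $\min(p,q/(aM))$. This gives (H2). Put
$$\beta(d)=\lambda^{-1}\sum_j\iota(d,j)h(j),\qquad Y_v(t)=\beta(d_v)+Z_v(t)\cdot h.$$
Then $\sum_jr_j(d_v,Z_v)h(j)=\lambda Y_v$. So (H3) follows from Proposition 4.2 and Lemma 4.3.

In the copying model, $u_1$ receives a link with probability at least $\alpha$, and a given element of $N(u_a)$ with probability at least $1-\alpha$. This gives (H2). Let $Y_v$ be $\alpha M/\lambda$ plus the number of edges into $v$. Then the left side of (4.2) is zero. ∎

By (H1), we have $\mathbb P(v\in N(t+1)\mid\mathcal F_t)\le CY_v(t)/t$. Links to two separated vertices must come through different parents. Hence
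$$\mathbb P(v,v'\in N(t+1)\mid\mathcal F_t)\le CY_v(t)Y_{v'}(t)/t^2\quad\text{if $v,v'$ are separated.}\tag{4.3}$$

Fix $t_0>n_0$, and let $\sigma$ be the first $t\ge t_0$ at which (4.2) fails. This is a stopping time, and $\mathbb P(\sigma=\infty)\to1$ as $t_0\to\infty$. It therefore suffices to prove our assertions on $\{\sigma=\infty\}$ for each fixed $t_0$. Only constants written $C(t_0)$ depend on $t_0$.

### 4.5. Products of weights

Let $W_v=Y_v+L$, where $L$ is a large constant chosen in the next proof.

**Lemma 4.5.** *Let $t_0\le t<\sigma$. Let $v_1,\dots,v_k\in[t]$ be a list, with repetitions allowed, in which each entry is separated from all but at most nine of the other entries. Then*
$$\mathbb E\Big[\prod_iW_{v_i}(t+1)\,\Big|\,\mathcal F_t\Big]\le\Big(1+\frac{k\lambda}t+\frac k{t^{1+\eta}}+\frac{Ck^2}{t^2}\Big)\prod_iW_{v_i}(t).$$

*Proof.* Write $W_i=W_{v_i}(t)$ and $x_i=W_{v_i}(t+1)/W_i-1$. For large $L$ we have $0\le x_i\le1$. At most $10M$ of the $x_i$ are nonzero, so
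$$\prod_i(1+x_i)\le1+\sum_ix_i+2^{10M}\sum_{i<j}x_ix_j.$$
By (4.2),
$$\mathbb E[x_i\mid\mathcal F_t]\le\frac\lambda t+\frac1{t^{1+\eta}}-\frac{\lambda L}{tW_i}.$$
For a separated pair, (4.3) gives $\mathbb E[x_ix_j\mid\mathcal F_t]\le C/t^2$. For any other pair, the bound on the probability of a link to $v_j$ gives $\mathbb E[x_ix_j\mid\mathcal F_t]\le C/(tW_i)$.

The unseparated pairs thus contribute at most $C\sum_i1/(tW_i)$, with $C$ independent of $L$. Choosing $L\ge C/\lambda$ cancels this contribution. ∎

Repeating one vertex $r\le3$ times in the list gives
$$\mathbb E[W_v(t)^r;\,\sigma\ge t]\le C(t/v)^{r\lambda},\qquad t_0\le v\le t.\tag{4.4}$$

### 4.6. Vertices of large degree

**Lemma 4.6.** *Almost surely, for all large $t$ and all $1\le k\le t^{\lambda/2}$,*
$$|\{v\le t:X_v(t)\ge k\}|\ge ct\,k^{-1/\lambda}.$$

*Proof.* Let $s\ge t_0$ be a power of two. For $t<v$, set $W_v(t)$ equal to a constant upper bound for $W_v(v)$. Define
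$$F_1(t)=\sum_{s<v\le2s}Y_v(t)\quad(t\ge2s),\qquad F_2(t)=\sum_{s<v\le2s}W_v(t)^2\quad(t\ge s).$$
Initially $F_1\ge cs$ and $F_2\le Cs$.

Before $\sigma$, one step multiplies $F_1$ in conditional mean by at least $1+\lambda/t-t^{-1-\eta}$. It multiplies $F_2$ by at most $1+2\lambda/t+Ct^{-1-\eta}$. Divide $F_r$ by the product of these factors, which has order $(t/s)^{r\lambda}$, and stop at $\sigma$. This gives a submartingale for $r=1$ and a supermartingale for $r=2$.

At most $M+1$ summands change in one step. So (4.4) gives
$$\mathbb E[(F_r(t+1)-F_r(t))^2;\sigma>t]\le\frac Ct\sum_{s<v\le 2s}\mathbb E[W_v(t)^{2r-1};\sigma>t]\le\frac{Cs}t\Big(\frac ts\Big)^{(2r-1)\lambda}.$$
The martingale parts in the two Doob decompositions therefore have total variance at most $Cs$. By Doob's inequality, on $\{\sigma=\infty\}$ and outside an event of probability $C/s$,
$$F_1(t)\ge cs(t/s)^\lambda\quad\text{and}\quad F_2(t)\le Cs(t/s)^{2\lambda}\qquad\text{for all }t\ge2s.$$
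By Borel–Cantelli, these bounds hold for all large dyadic $s$.

The Paley–Zygmund inequality now gives at least $cs$ vertices with $X_v(t)\ge c_1(t/s)^\lambda$, for a constant $c_1>0$. Choose the largest dyadic $s\le t/2$ with $c_1(t/s)^\lambda\ge k$. It satisfies $s\ge ctk^{-1/\lambda}\ge c\sqrt t$. ∎

**Lemma 4.7.** *There is $\gamma>0$ with the following property. Let $n_0\le s\le m$ and $H\ge1$, and let $V\subseteq[s]$ be an $\mathcal F_s$-measurable set of size $k$. Then*
$$\mathbb P\big(\max_{v\in V}X_v(m)\le H\mid\mathcal F_s\big)\le\big(H(s/m)^\gamma\big)^k.$$

*Proof.* Put $x_t=|I_t(V)|\ge k$ and $f(x)=1/(x(x+1)\cdots(x+k-1))$. Then $f(x)-f(x+1)=kf(x)/(x+k)$. So (H2) gives
$$\mathbb E[f(x_{t+1})\mid\mathcal F_t]\le(1-\gamma k/t)f(x_t).$$
The event in question implies $x_m\le kH$. Apply Markov's inequality, using $f(k)/f(kH)\le H^k$. ∎

## 5. Proofs: Degree distribution

Observing a branching process at an exponential time is the classical way to describe limits of growing trees [1]. Multitype embeddings go back to [2]. The moment estimate below, for an eigenvector-weighted count, follows the generator argument of [3, Section 6].

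*Proof of Theorem 3.1.* Let $x_t(d,z)$ be the proportion of vertices with $d_v=d$ and $Z_v(t)=z$. Put $r=\sum_jr_j$. By Lemma 4.3,
$$x_{t+1}(d,z)-x_t(d,z)=\frac{f_t-(1+r(d,z))x_t(d,z)+\xi_{t+1}}{t+1},$$
where the $\xi_t$ are bounded martingale differences and
$$f_t=\mu(d)\mathbf 1\{z=0\}+\sum_{j:z_j\ge1}r_j(d,z-e_j)x_t(d,z-e_j)+O((1+|z|)\varepsilon_t).$$
The series $\sum_t\xi_t/t$ converges almost surely. Hence $f_t\to f$ implies $x_t(d,z)\to f/(1+r(d,z))$. By induction on $|z|$, all the limits $x(d,z)$ exist and satisfy
$$(1+r(d,z))x(d,z)=\mu(d)\mathbf 1\{z=0\}+\sum_{j:z_j\ge1}r_j(d,z-e_j)x(d,z-e_j).$$
This recursion has a unique solution. Integrating the forward equations of $Z$ against $e^{-t}$ shows that $\mathbb P(D_0=d,Z(\tau)=z)$ solves it. This proves the convergence.

For the tail, let $Y=\beta(D_0)+Z\cdot h$. Its jumps are bounded and its total jump rate is at most $CY$. The generator $\mathcal L$ satisfies
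$$\mathcal LY=\lambda Y,\qquad\mathcal LY^i\le i\lambda Y^i+C_iY^{i-1}\quad(i\ge2).$$
By induction on $i$, the martingale $e^{-\lambda t}Y(t)$ is bounded in every $L^i$. By Doob's inequality, $\sup_te^{-\lambda t}|Z(t)|$ has all moments.

Write $dZ=(\iota(D_0,\cdot)+ZQ)\,dt+d\mathcal M$, where $\mathcal M$ is a martingale. Set
$$V(t)=\int_0^te^{-\lambda s}\big(\iota(D_0,\cdot)\,ds+d\mathcal M(s)\big).$$
The martingale part of $V$ is bounded in $L^2$, so $V(t)$ converges almost surely. With $E(u)=e^{(Q-\lambda)u}$, variation of constants and integration by parts give
$$e^{-\lambda t}Z(t)=V(t)+\int_0^tV(t-u)E'(u)\,du.$$
By Lemma 2.1(b), $E'(u)$ decays exponentially. So $e^{-\lambda t}|Z(t)|$ converges almost surely to some $\zeta$. This limit is not almost surely zero, because $\lim_t e^{-\lambda t}Y(t)$ has positive mean.

Let $T_k$ be the time at which $|Z|$ reaches $k$. Then $\mathbb P(D^-\ge k)=\mathbb Ee^{-T_k}$. Dominated convergence gives
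$$k^{1/\lambda}\mathbb P(D^-\ge k)=\mathbb E\big[(e^{-\lambda T_k}|Z(T_k)|)^{1/\lambda}\big]\longrightarrow\mathbb E\zeta^{1/\lambda}\in(0,\infty).\qquad∎$$

*Proof of Proposition 3.2.* Under either hypothesis, all pools in the definition of $Q(d,\cdot)$, for $d\in\mathcal J'$, have size at least $b_0$. The same holds when all the $D_i$ have law $\mu$. So $K\sim\mathrm{Bin}(b,q)$ is independent of $A$ and of the $D_i$.

Let $S'$ be an independent sum of $a_0-1$ independent copies of $D$. On $\mathcal J'$,
$$Q(d,j)=\mathbb E\Big[\frac1{d+S'}\Big]\cdot a_0\,\mathbb E[K\mathbf 1\{D=j\}].$$
This matrix has rank one, so $\lambda$ equals its trace $a_0\mathbb E[K/(D+S')]$. By symmetry among the $a_0$ summands of the denominator, this is the stated expectation.

The ratio $K^*/(A^*+K^*)$ is strictly convex in $A^*$ when $K^*$ is a positive constant. It is strictly concave in $K^*$ when $A^*$ is a positive constant. Jensen's inequality gives the comparisons. ∎

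## 6. Proofs: Lower bounds on distances

### 6.1. Canonical paths

Call a path in $G_n$ *canonical* if it is a shortest path and has the least sum of labels among the shortest paths with the same ends. Subpaths of canonical paths are canonical. Put
$$\kappa(x,y)=(x\wedge y)^{-\lambda}(x\vee y)^{\lambda-1}.$$
Restricting to canonical paths recovers a product bound of the kind used in [4, 7, 8].

**Proposition 6.1.** *In both models, for $n\ge t_0$, $k\ge1$ and distinct $x_0,\dots,x_k\in[n]$,*
$$\mathbb P(x_0\cdots x_k\text{ is canonical},\ \sigma=\infty)\le C(t_0)\,C^k\prod_{i=1}^k\kappa(x_{i-1},x_i).$$

*Proof.* A canonical path has two properties.

1. If $|i-j|\ge3$, then $x_i$ and $x_j$ are separated at all times up to $n$. Otherwise their distance would be at most two.
2. If $x_i>\max(x_{i-1},x_{i+1},n_0)$, then $x_{i-1}$ and $x_{i+1}$ are separated at time $x_i-1$. Otherwise they would be adjacent, or a smaller vertex could replace $x_i$.

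Write each edge $e$ of the proposed path as $\{v_e,w_e\}$ with $v_e<w_e$. Call $e$ *pending* at time $t$ if $v_e\le t<w_e$. The number $k_t$ of pending edges is at most $\min(k,2t)$.

For $t\ge t_0$, let $\Gamma_t\in\mathcal F_t$ be the event that

- $\sigma>t$, and all edges with $w_e\le t$ are present;
- property 1 holds up to time $t$;
- property 2 holds for every $x_i\le t+1$.

These events decrease with $t$. Define
$$U_t=\mathbf 1_{\Gamma_t}\prod_{e\text{ pending at }t}W_{v_e}(t).$$
The probability to be bounded is at most $\mathbb EU_n$. Also $U_{t_0}\le C(t_0)$.

Suppose that $t+1$ is not on the path. Each vertex occurs at most twice in the product, so by property 1 the list satisfies the hypothesis of Lemma 4.5. Hence
$$\mathbb E[U_{t+1}\mid\mathcal F_t]\le U_t\exp\big(\lambda k_t/t+k_tt^{-1-\eta}+Ck_t^2/t^2\big).$$

Suppose instead that $t+1$ is on the path. It must link to $j\in\{0,1,2\}$ prescribed vertices. By property 2 and (4.3), this has probability at most $Ct^{-j}$ times the product of their weights. These $j$ factors leave the product. At most two bounded factors enter, and at most $2M$ other factors change, each by a factor of at most two. Thus
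$$\mathbb E[U_{t+1}\mid\mathcal F_t]\le Ct^{-j}U_t.$$

Finally,
$$\sum_t\frac{k_t}t\le k+\sum_e\log\frac{w_e}{v_e},\qquad\sum_t\Big(\frac{k_t}{t^{1+\eta}}+\frac{k_t^2}{t^2}\Big)\le Ck.$$
At most $t_0$ edges have $w_e\le t_0$, so inserting the factors $1/w_e$ for these edges costs only $C(t_0)$. Therefore
$$\mathbb EU_n\le C(t_0)C^k\prod_e\frac{(w_e/v_e)^\lambda}{w_e}.\qquad∎$$

**Proposition 6.2.** *In both models, the distance between two independent uniform vertices is whp at least*
$$c\log n\ \text{ if }\lambda<\tfrac12,\qquad \frac{c\log n}{\log\log n}\ \text{ if }\lambda=\tfrac12,\qquad c\log\log n\ \text{ if }\lambda>\tfrac12.$$

*Proof.* All expectations are restricted to $\{\sigma=\infty\}$.

Let $\lambda\le1/2$. Comparison with integrals gives
$$\sum_{y\le n}\kappa(x,y)y^{-1/2}\le\rho x^{-1/2},$$
where $\rho=C$ if $\lambda<1/2$ and $\rho=1+\log n$ if $\lambda=1/2$. Insert the factor $(n/x_k)^{1/2}\ge1$ in Proposition 6.1, and sum over $x_k,\dots,x_0$ in turn. The expected number of pairs within distance $k$ is at most $C(t_0)n(C\rho)^k$. This is $o(n^2)$ for $k\le\log n/(2\log(C\rho))$.

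For $\lambda>1/2$ we use a truncated first moment, as in [7]. If $x\ge n/B$ and $1\le B\le B'$, then
$$\sum_{y\le n}\kappa(x,y)\le CB,\qquad\sum_{y<n/B'}\kappa(x,y)\le C(B/B')^{1-\lambda}.$$
Let $R=1+3/(1-\lambda)$ and $B_i=(\log n)^{R^i}$. A uniform vertex $x_0$ satisfies $x_0\ge n/B_0$ whp.

Consider canonical paths $x_0\cdots x_i$, with $i\ge1$, that first violate $x_j\ge n/B_j$ at $j=i$. For large $n$, their expected number is at most
$$C(t_0)C^i\Big(\prod_{j\le i-2}B_j\Big)B_{i-1}^{-3}\le C(t_0)/B_{i-1}.$$
The sum over $i$ tends to zero.

The expected number of canonical paths from $x_0$ of length at most $k$ with no violation is at most $C(t_0)(k+1)B_k^2$. For $k=\lfloor\log\log n/(2\log R)\rfloor$ this is $n^{o(1)}$. So whp the second vertex is not within distance $k$ of $x_0$. ∎

### 6.2. Two further obstructions

**Proposition 6.3.** *In the Jackson–Rogers model, the following hold whp.*

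(a) *If $a=1$, then $\operatorname{dist}(n,1)\ge c\log n$.*

(b) *If $p<1$, $q=1$ and the search is pooled, then $\operatorname{diam}G_n\ge c\log n/\log\log n$.*

*Proof.* (a) A vertex with one parent cannot link to two separated vertices. By property 2 above, a canonical path from $n$ is therefore decreasing until it enters the seed.

With $\vartheta=(1-\lambda)/2$, we have $\sum_{y<x}\kappa(x,y)y^{-\vartheta}\le Cx^{-\vartheta}$. By Proposition 6.1, the probability that $\sigma=\infty$ and such a path reaches the seed within $k$ steps is at most $C(t_0)C^kn^{-\vartheta}$. Take $k=\lfloor c\log n\rfloor$ with $c$ small.

(b) Let $k=\lfloor\log n/(20\log\log n)\rfloor$. Divide $(n/2,n]$ into consecutive blocks, numbered $0,\dots,k$, each of size at least $n/(3k)$. A *chain* is a sequence $x_0,\dots,x_k$ such that

- $x_i$ lies in block $i$;
- $x_{i-1}$ is the first parent of $x_i$, for $1\le i\le k$;
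- apart from these relations, no $x_i$ is a parent of a vertex in $[n]$.

Distinct chains are vertex-disjoint.

Each vertex in $(n/2,n]$ avoids $k+1$ given parents with probability at least $1-Ck/n$. So the expected number of chains is at least
$$(n/3k)^{k+1}(2n)^{-k}e^{-Ck}\ge n^{0.9}.$$
Changing the parents of one vertex destroys at most $a+1$ chains and creates at most $a+1$. By the bounded differences inequality, there are whp at least $n^{0.9}/2$ chains.

Call a vertex *narrow* if its out-neighbours are exactly its first parent $u_1$ and the $b$ largest elements of $N(u_1)$. Given all parent choices and the past, each vertex is narrow with probability at least $c_0=p(1-p)^{a-1}2^{-aM}$. Thus the indicators of narrowness dominate independent Bernoulli$(c_0)$ variables. Since $c_0^k=n^{-o(1)}$, whp some chain has $x_1,\dots,x_k$ all narrow.

In such a chain, $N(x_i)=\{x_{i-1},\dots,x_{i-b-1}\}$ for $i>b$. Every in-neighbour of $x_i$ starts a line ending at $x_i$, and so belongs to the chain. Hence, for $i>b$, the vertex $x_i$ is adjacent only to vertices $x_j$ with $|i-j|\le b+1$. It follows that $\operatorname{dist}(x_k,1)\ge(k-b)/(b+1)$. ∎

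## 7. Proofs: Upper bounds on distances

Throughout this section we consider the copying model, or the Jackson–Rogers model with $\max(p,q)=1$. Every vertex then has an out-neighbour. Put $\varphi(v)=\min N(v)$.

### 7.1. Following out-edges

The next lemma uses the counting argument of [12].

**Lemma 7.1.** *Let $s_*=\lceil ne^{-\sqrt{\log n}}\rceil$ and $k_*=\lceil3\log n/\log\log n\rceil$. Whp, from every vertex, iterating $\varphi$ reaches the seed within $C\log n$ steps and reaches $[s_*]$ within $k_*$ steps. In particular, $\operatorname{diam}G_n\le C\log n$ whp.*

*Proof.* A directed path of length $k$ among non-seed vertices extends to a line of length at least $k$ with the same ends. A given sequence $x_0>\dots>x_k$ is a line with probability at most $\prod_{i<k}a/(x_i-1)$. So the expected number of lines of length $k$ in $(s,n]$ is at most
$$n\,\frac{\big(a(1+\log(n/s))\big)^k}{k!}.$$
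This tends to zero for $s=n_0$ and $k=\lceil C\log n\rceil$ with $C$ large. It also tends to zero for $s=s_*$ and $k=k_*$. ∎

### 7.2. Distances between hubs

Let $m=\lfloor n/2\rfloor$ and $H=\lceil\log^3n\rceil$. A *hub* is a vertex $v\le m$ with $X_v(m)\ge H$. As in [8], the vertices born after time $m$ serve as connectors.

**Proposition 7.2.** *Let $a\ge2$. Whp, any two hubs are within distance $C\log n/\log\log n$ if $\lambda=1/2$, and within distance $C\log\log n$ if $\lambda>1/2$.*

*Proof.* **Connectors.** By (H4), each $w\in(m,n]$ links, with probability at least $c$, to a uniform pair of distinct vertices of $[m]$. These events and pairs are independent of each other and of $\mathcal F_m$. Whp there are at least $cm$ such pairs.

By Poissonization, we may couple so that whp these pairs contain the edges of two Erdős–Rényi graphs $\mathcal G,\mathcal G'$ on $[m]$ with edge probability $c/m$. The two graphs are independent of each other and of $\mathcal F_m$. Vertices adjacent in either graph are within distance two in $G_n$.

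**Blocks.** Condition on $\mathcal F_m$, and assume the bound of Lemma 4.6 at time $m$. Each vertex lies in at most $M+1$ of the sets $I_m(\{v\})$. By Hall's theorem there are disjoint sets $B_v\subseteq I_m(\{v\})$ with $|B_v|=\lfloor X_v(m)/(M+1)\rfloor$. Any two elements of $B_v$ are within distance two.

For $2\le2^j\le m^{1/5}$, at least $4c_1m2^{-j/\lambda}$ of these sets have size at least $2^j$, for a constant $c_1>0$. Work downwards in $j$. At each $j$, select $\lceil c_1m2^{-j/\lambda}\rceil$ such sets not selected earlier, and trim them to size $2^j$. Call them the *blocks of class $j$*. Every class has at least $c_1m^{3/5}$ blocks.

**Expansion.** Fix a hub $v$ and a set $A_0\subseteq I_m(\{v\})$ of size $H$. We construct disjoint sets $A_0,A_1,\dots$ whose sizes at least double until they reach $\lfloor m^{0.55}\rfloor$.

At stage $i$, call a block *fresh* if it avoids $A_0\cup\dots\cup A_i$. At least half of each class is fresh. Reveal the edges of $\mathcal G$ from $A_i$ to the fresh blocks. None of these pairs has been examined before.

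Let $x=|A_i|$ and $2^j\le x^{1/3}$. Each fresh block of class $j$ is joined to $A_i$ independently, with probability at least $cx2^j/m$. The expected number joined is at least
$$cx2^{j(1-1/\lambda)}\ge cx^{2/3}\ge c\log^2n.$$
By Chernoff's bound, outside an event of probability $e^{-c\log^2n}$, the joined blocks contain at least
$$cx\sum_{2\le2^j\le x^{1/3}}2^{j(2-1/\lambda)}\ \ge\ \begin{cases}cx\log x&\text{if }\lambda=1/2,\\ x^{1+c}&\text{if }\lambda>1/2\end{cases}$$
vertices. Let $A_{i+1}$ be their union, trimmed to size $\lfloor m^{0.55}\rfloor$ if it is larger. Every vertex of $A_{i+1}$ is within distance four of $A_i$.

If $\lambda>1/2$, the final size is reached in $O(\log\log n)$ stages. If $\lambda=1/2$, the size exceeds $e^{\sqrt{\log n}}$ after $O(\sqrt{\log n})$ stages. Each later stage multiplies it by at least $c\sqrt{\log n}$, so $O(\log n/\log\log n)$ stages suffice. By a union bound, whp the construction succeeds for all hubs.

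**Joining.** The final sets of two hubs either intersect, or are joined by an edge of $\mathcal G'$ with probability at least $1-e^{-cm^{0.1}}$. A union bound over pairs finishes the proof. ∎

### 7.3. Reaching a hub

**Proposition 7.3.**

(a) *Whp, every vertex is within distance $C\log n/\log\log n$ of a hub.*

(b) *Let $\lambda\ge1/2$ and $a\ge2$. In the Jackson–Rogers model, assume also that $p=1$ or that the search is separate. Then whp every vertex is within distance $C\log\log n$ of a hub.*

*Proof.* Apply Lemma 4.7 with $k=1$ and take a union bound. For a small $\delta>0$, whp every vertex $v\le n^\delta$ is a hub.

(a) For $y\le s_*$, the set $\{y,\varphi(y),\dots,\varphi^{k_*-1}(y)\}$ is $\mathcal F_{s_*}$-measurable. It either meets the seed or has $k_*$ elements. In the second case, Lemma 4.7 bounds the probability that it contains no hub by
$$\big(H(s_*/m)^\gamma\big)^{k_*}=o(1/n).$$
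Take a union bound over $y$ and use Lemma 7.1.

(b) We explore ancestors while controlling repetitions, as in [5, 8]. First we designate certain parents of each non-seed vertex $w$.

- In the Jackson–Rogers model, designate $u_1$ and $u_2$. Under our hypotheses both are within distance two of $w$.
- In the copying model, if $w$ copies all its edges, call it a *twin* and designate only $u_a$. Then $N(w)=N(u_a)$.
- If $w$ copies no edge, designate $u_1$ and $u_2$. If it copies some but not all, designate $u_a$ and the head of its first uncopied edge. In both cases the designated parents are within distance two of $w$.

Fix $x\in[n]$ and let generation $0$ be $\{x\}$. To process a vertex, follow designated parents through twins until a non-twin is reached. Put the two designated parents of that non-twin in the next generation. They are within distance four of the processed vertex, since all vertices along the run have the same nonempty out-neighbourhood.

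A revealed parent that has been seen before is a *repeat*, and that branch is discarded. If a vertex $v\le n^\delta$ is seen, we have found a hub and stop. Otherwise we continue up to generation $k=\lceil C_1\log\log n\rceil$.

Outside an event of probability $o(n^{-2})$, every run of twins encountered is shorter than $\log^2n$. Then only $(\log n)^{O(1)}$ parents are revealed. Each is a repeat with conditional probability at most $n^{-\delta/2}$. So, outside another event of probability $o(n^{-2})$, there are at most $R=\lceil8/\delta\rceil$ repeats.

Suppose that the exploration has not stopped, and let $z_i$ be the size of generation $i$. No generation is empty. Otherwise every vertex seen would have had a parent revealed, which is impossible for the smallest one.

We have $z_{i+1}\ge2z_i-2R$ always, and $z_{i+1}=2z_i$ when generation $i$ produces no repeat. Some run of at least $k/(R+1)-1$ consecutive generations produces no repeat. For large $C_1$, it follows that $z_k\ge\log^8n$.

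Condition on the exploration. The vertices $y$ of generation $k$ exceed $n^\delta$, and their own choices are unrevealed. The set
$$\mathcal H_y=\{v\le y/2:X_v(\lfloor y/2\rfloor)\ge H\}$$
consists of hubs and is $\mathcal F_{y-1}$-measurable. By Lemma 4.6, the event
$$E=\{|\mathcal H_y|\ge cyH^{-2}\text{ for all }n^\delta<y\le n\}$$
holds whp.

Examine generation $k$ in increasing order. By (H4), whenever $|\mathcal H_y|\ge cyH^{-2}$, the vertex $y$ links to $\mathcal H_y$ with conditional probability at least $cH^{-2}$. So the probability that $E$ holds and none of these vertices links to a hub is at most
$$(1-cH^{-2})^{\log^8n}=o(n^{-2}).$$
A union bound over $x$ proves (b). ∎

### 7.4. Completing the proofs of Theorems 3.3 and 3.4

Recall that $\lambda=1-\alpha$ and $a\ge3$ in the copying model.

If $\lambda<1/2$ or $a=1$, Lemma 7.1 gives the upper bound $C\log n$. The matching lower bound is Proposition 6.2 or Proposition 6.3(a), respectively.

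If $a\ge2$ and $\lambda=1/2$, Propositions 7.2 and 7.3(a) give the upper bound $C\log n/\log\log n$. Proposition 6.2 gives the matching lower bound.

Now let $a\ge2$ and $\lambda>1/2$. For pooled search with $p<1$ we have $q=1$. Propositions 7.2 and 7.3(a) then give the upper bound $C\log n/\log\log n$, and Proposition 6.3(b) matches it. In all remaining cases, Propositions 7.2 and 7.3(b) give the upper bound $C\log\log n$, and Proposition 6.2 matches it. ∎
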